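\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{array}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A new family of maximal function fields\\ without maximal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime power $q$ and every odd $n\ge 5$ we construct at least $q^{2n-8}$ pairwise non-isomorphic maximal function fields over $\F_{q^{2n}}$ of genus $(q^3-1)q^{n-2}/2$. If $q$ is large compared with $n$, none of them is a subfield of any maximal function field of larger genus. Hence no list of boundedly many maximal function fields over $\F_{\ell^2}$ can have all maximal function fields of genus at least $\ell^{6/5}/3$ as subfields.
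\end{abstract}

\noindent
AMS: 11G20, 14H25, 14H37, 14G15

\section{Introduction}

Let $F$ be a function field with full constant field $\F_{\ell^2}$, genus $g(F)$ and $N(F)$ rational places. It is called maximal if equality holds in the Hasse--Weil bound
$$N(F)\le \ell^2+1+2g(F)\ell \ .$$
Maximality is inherited by subfields, as Serre observed (see \cite{Lach}). The classification of maximal function fields therefore has two parts. One has to find those that do not lie in a larger one, and then one has to describe their subfields.

The classical starting point is the Hermitian function field $\mathcal H_\ell$, defined by $x^\ell+x=y^{\ell+1}$. Giulietti and Korchm\'aros \cite{GK} found the first maximal function fields not contained in it. Garcia, G\"uneri and Stichtenoth \cite{GGS} extended their construction to $\ell=q^n$ with $n$ odd, obtaining the GGK function fields
$$x^q+x=y^{q+1} \ , \qquad z^{(q^n+1)/(q+1)}=y^{q^2}-y \ .$$
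For $n\ge5$, all Galois subfields of these were characterized by Anbar, Bassa and Beelen \cite{ABB}. Further families are due to Skabelund \cite{Ska}, to Beelen and Montanucci \cite{BM} and to Ma and Wang \cite{MW1}. For an example of genus $17$ see \cite{BMN}.

Each of these families provides at most one function field for each way of writing $\ell$ as a power. For large genus a short list does suffice. Ma and Wang \cite{MW2} proved that for $\ell\ge125$ a maximal function field of genus at least $(\ell^{5/3}-2\ell+\ell^{2/3})/2$ is either a Galois subfield of $\mathcal H_\ell$ or the Giulietti--Korchm\'aros function field. Following \cite{MW1}, we call a maximal function field a \emph{maximal element} if none of its proper finite separable extensions is maximal over the same constant field. It is natural to ask whether there are only a few maximal elements among all function fields whose genus is much larger than $\ell$.

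We show that there are many. Let $\ell=q^n$ with $n\ge5$ odd, and let $u_1,u_2,u_3$ be a basis of a three-dimensional $\F_q$-subspace $U$ of $\F_\ell$. We define $\X_U=\F_{\ell^2}(z,x_1,x_2,x_3)$ by
\begin{equation}\label{eq:main}
x_j^q+x_j=\sum_{i=1,3,\dots,n-2}\left(u_{j+1}u_{j+2}^{q^i}-u_{j+2}u_{j+1}^{q^i}\right)z^{q^i+1} \qquad (j\in\mathbb Z/3\mathbb Z) \ .
\end{equation}
Our results are the following.
\begin{itemize}
\item $\X_U$ is maximal of genus $(q^3-1)q^{n-2}/2$ (Theorem \ref{thm:maximal}).
\item $\X_U\cong\X_{U'}$ if and only if $U'$ is a scalar multiple of $U$. This gives at least $q^{2n-8}$ isomorphism classes (Theorem \ref{thm:iso}).
\item There is an absolute constant $c$ such that every $\X_U$ is a maximal element as soon as $q>cn\log q$ (Theorem \ref{thm:main}).
\end{itemize}
For such $\ell$ there are thus at least $\ell^{2-8/n}$ maximal elements of genus about $\ell^{1+1/n}/2$. In particular, a classification by a few function fields and their subfields, as in \cite{MW2}, cannot be continued down to genus $\ell^{6/5}/3$.

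The use of fibre products of Artin--Schreier curves attached to quadratic forms goes back to van der Geer and van der Vlugt \cite{GV1,GV2}. A single maximal curve of this type is always covered by the Hermitian curve, by a result of \c Cak\c cak and \"Ozbudak \cite{CO} (see also \cite{ITT}). Our three quadratic forms are the $2\times2$ minors of a $2\times3$ matrix. They have many common zeros, but no common isotropic subspace of the largest possible dimension. When $3\mid n$, one isomorphism class in our family falls under a classification in \cite{MW2}, see Remark \ref{rem:MW}. The proof of Theorem \ref{thm:main} uses two standard consequences of the classification of finite simple groups.

\section{Results about ramification and rational places}

Throughout, $q=p^h$ with $p$ prime, $n\ge5$ is odd, $\ell=q^n$ and $K=\F_{\ell^2}$. We write $\Tr$ for the trace from $K$ to $\F_p$. Isomorphisms and embeddings of function fields are over $K$.

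Let $\wp(y)=y^p-y$. A polynomial in $K[z]$ is called reduced if the exponents of its non-constant monomials are prime to $p$. Replacing each $cz^{mp^s}$ by $c^{1/p^s}z^m$ turns any polynomial $f$ into a reduced one that is congruent to $f$ modulo $\wp(K[z])$. For $p\nmid m$, the resulting coefficient of $z^m$ depends only on the class of $f$, and we denote it by $[f]_m$. The degree of a class is the degree of a reduced representative.

Consider the elementary abelian $p$-extensions $E/K(z)$ with full constant field $K$ that are unramified outside the pole of $z$. They correspond to the finite subgroups $W\le K[z]/\wp(K[z])$ containing no nonzero constant class. In such an extension the pole of $z$ is totally ramified, the upper ramification jumps are the degrees of the nonzero elements of $W$, and
\begin{equation}\label{eq:ASgenus}
2g(E)=\sum_{0\ne f\in W}(\deg f-1) \ .
\end{equation}
For $\alpha\in K$, the place $(z=\alpha)$ splits completely if $\Tr f(\alpha)=0$ for all $f\in W$. Otherwise there is no rational place above it. See \cite{GS,GV1}.

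Next let $E/K(t)$ be a Galois extension with group $\Gamma$ and full constant field $K$, unramified outside the pole of $t$. Let $I^v$, $v>-1$, be the upper ramification groups at a place above this pole. The Riemann--Hurwitz formula and Hilbert's different formula give
\begin{equation}\label{eq:hurwitz}
\frac{2g(E)-2}{\#\Gamma}=-2+\int_{-1}^\infty\left(1-\frac1{\#I^v}\right)dv \ .
\end{equation}
The upper numbering is compatible with quotients, and $I^v$ is a $p$-group for $v>0$. We use the Hasse--Arf theorem in the following form.

\begin{theorem}[Chapter VI of \cite{Serre}, Chapter 1 of \cite{Katz}]\label{thm:HA}
A complex representation $V$ of the inertia group decomposes as $\bigoplus_{v\ge0}V(v)$, where $I^w$ acts trivially on $V(v)$ for $w>v$, and $I^v$ fixes no nonzero vector of $V(v)$ if $v>0$. The number $v\dim V(v)$ is an integer. If the base field is replaced by a tame extension with ramification index $e$, the summands stay the same and their labels $v$ are multiplied by $e$.
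\end{theorem}

Finally we recall an inequality of Ihara \cite{Ihara}. Let $E/K$ have genus $g$ and $N(E)=\ell^2+1+a$. Then
\begin{equation}\label{eq:ihara}
a^2\le g\,(\ell^4+1+2g\ell^2) \ .
\end{equation}
Indeed, if $\ell e^{\pm i\vartheta_j}$ are the Frobenius eigenvalues, then $a=-\sum_{j=1}^g2\ell\cos\vartheta_j$. The number of rational places over $\F_{\ell^4}$ is $\ell^4+1+2g\ell^2-\sum_j(2\ell\cos\vartheta_j)^2\ge0$, and the Cauchy--Schwarz inequality gives \eqref{eq:ihara}.

\section{The function fields $\X_U$}

For $w\in K^3$, let $w^{(i)}$ be the vector obtained by raising all coordinates to the power $q^i$. We use the usual dot product and cross product on $K^3$. Put $u=(u_1,u_2,u_3)$ and $J=\{1,3,\dots,n-2\}$. The right-hand sides in Equation \eqref{eq:main} are the coordinates of $\sum_{i\in J}(u\times u^{(i)})z^{q^i+1}$.

Fix $\theta\in\F_{q^2}^*$ with $\theta^q=-\theta$. Since $n$ is odd, $\theta\F_\ell=\{c\in K\mid c^\ell+c=0\}$. Define
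$$f_a=\theta\sum_{i\in J}a\cdot(u\times u^{(i)})\,z^{q^i+1} \quad\text{and}\quad W=W_U=\{f_a\mid a\in\F_q^3\} \ .$$
We have $(-\theta x_j)^q-(-\theta x_j)=\theta(x_j^q+x_j)$. Hence $\X_U$ is the elementary abelian extension of $K(z)$ corresponding to $W$.

\begin{lemma}\label{lem:genus}
The group $W$ depends only on $U$. If $a\neq0$, the coefficients of $z^{q+1}$ and $z^{q^{n-2}+1}$ in $f_a$ are nonzero. Consequently $[\X_U:K(z)]=q^3$ and $g(\X_U)=(q^3-1)q^{n-2}/2$.
\end{lemma}
\begin{proof}
Write $a=a'\times a''$ with $a',a''\in\F_q^3$ independent. Then $u'=a'\cdot u$ and $u''=a''\cdot u$ are independent elements of $U$, every such pair occurs, and
$$a\cdot(u\times u^{(i)})=u'u''^{q^i}-u''u'^{q^i} \ .$$
If $\gcd(i,n)=1$ this is nonzero, because $u''/u'\notin\F_q$. The genus now follows from Equation \eqref{eq:ASgenus}.
\end{proof}

\medskip
To count rational places we introduce the map
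$$\tau:K\to\F_{q^2}^3 \ , \qquad \tau(\alpha)=\left(\Tr_{K/\F_{q^2}}(\alpha u_j)\right)_{j=1,2,3} \ .$$
As $n$ is odd, the $u_j$ are independent over $\F_{q^2}$, and $\Tr_{K/\F_{q^2}}$ restricts to $\Tr_{\F_\ell/\F_q}$ on $\F_\ell$. So $\tau$ is surjective and $\tau(\F_\ell)=\F_q^3$. We put
$$T=\ker\tau \quad\text{and}\quad \Lambda=T\cap\F_\ell \ , \quad\text{so that}\quad \#T=q^{2n-6} \quad\text{and}\quad \#\Lambda=q^{n-3} \ .$$
For $\gamma\in\F_{q^2}^*$ let $V_\gamma=\tau^{-1}(\gamma\F_q^3)=\gamma\F_\ell+T$. This gives $q+1$ different subgroups of $K$, each of order $q^3\#T$. Any two of them have intersection $T$ and sum $K$. We denote their union by $\Omega$. Then
\begin{equation}\label{eq:omega}
\#\Omega=(q^4+q^3-q)\,\#T \ .
\end{equation}

\begin{lemma}\label{lem:trace}
For $\alpha\in K$ we have $\Tr_{K/\F_q}f_a(\alpha)=\theta\,a\cdot\left(\tau(\alpha)\times\tau(\alpha)^{(1)}\right)$.
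\end{lemma}
\begin{proof}
Put $y_j=(\alpha u)^{(j)}$ for $j\in\mathbb Z/2n\mathbb Z$. Since $\theta^{q^j}=(-1)^j\theta$, the trace is the dot product of $\theta a$ with
$$\sum_j\sum_{i\in J}(-1)^j\,y_j\times y_{j+i}=\sum_{j\ \mathrm{even}}\ \sum_{i\in J}\left(y_j\times y_{j+i}+y_j\times y_{j-i}\right) \ .$$
The residues $\pm i$ with $i\in J$ are exactly the odd residues modulo $2n$ other than $n$. Moreover $y_j\times y_{j+n}=0$, because $u^{(n)}=u$. Hence the sum equals $\left(\sum_{j\ \mathrm{even}}y_j\right)\times\left(\sum_{j\ \mathrm{odd}}y_j\right)=\tau(\alpha)\times\tau(\alpha)^{(1)}$.
\end{proof}

\begin{theorem}\label{thm:maximal}
The function field $\X_U$ is maximal over $\F_{q^{2n}}$, of genus $(q^3-1)q^{n-2}/2$. For $\alpha\in K$, the place $(z=\alpha)$ splits completely in $\X_U$ if and only if $\alpha\in\Omega$.
\end{theorem}
\begin{proof}
A vector $w\in\F_{q^2}^3$ satisfies $w\times w^{(1)}=0$ precisely when it is a multiple of a vector in $\F_q^3$. So Lemma \ref{lem:trace} gives the second claim. By Equation \eqref{eq:omega} and Lemma \ref{lem:genus},
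$$N(\X_U)=1+q^3\#\Omega=q^{2n}+1+(q^3-1)q^{2n-2}=\ell^2+1+2g(\X_U)\ell \ .$$
\end{proof}

\section{Automorphisms and isomorphisms}

We write $g=g(\X_U)$, denote the pole of $z$ in $\X_U$ by $P_\infty$, and put $Z=\gal(\X_U/K(z))$.

For a polynomial $f=\theta\sum_{i\in J}e_iz^{q^i+1}$ with $e_i\in\F_\ell$, and for $b\in K$, we have modulo $\wp(K[z])$
\begin{equation}\label{eq:L}
f(z+b)-f(z)\equiv L_f(b)z+f(b) \ , \quad\text{where}\quad L_f(b)=\theta\sum_{i\in J}\left(e_ib^{q^i}-(e_ib)^{q^{-i}}\right) \ .
\end{equation}
For $f=f_a$, the same reasoning as in Lemma \ref{lem:trace} gives
$$L_{f_a}(b)=\theta\,a\cdot\Big(u\times\sum_{i\in J}\big((bu)^{(i)}+(bu)^{(-i)}\big)\Big)=\theta\,a\cdot\left(u\times\tau(b)^{(1)}\right) \ .$$
Since $u$ is not a multiple of a vector in $\F_{q^2}^3$, it follows that
\begin{equation}\label{eq:T}
T=\{b\in K\mid L_f(b)=0 \text{ for all } f\in W\} \ .
\end{equation}

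For $b\in T$ and $f\in W$ we also have $\Tr f(b)=0$, that is, $f(b)\in\wp(K)$. So the translation $z\mapsto z+b$ fixes the class of each element of $W$. It therefore extends to automorphisms of $\X_U$ commuting with $Z$. All these extensions form a group $S$ of order $q^{2n-3}$, with $Z$ central and $S/Z\cong T$. Its fixed field is $K(t)$, where $t=\prod_{b\in T}(z-b)$. Over the algebraic closure of $K$, the group $S$ acts freely on the places other than $P_\infty$.

The maps $z\mapsto\gamma z$, $x_j\mapsto\gamma^{q+1}x_j$ with $\gamma\in\F_{q^2}^*$ form a group $C$ of automorphisms. Since $T$ is an $\F_{q^2}$-space, they normalize $S$ and send $t$ to $\gamma t$. The group $A=S\rtimes C$ has fixed field $K(t^{q^2-1})$.

\begin{lemma}\label{lem:ram}
The upper ramification groups of $S$ at $P_\infty$ are
$$S^v=\left\{\begin{array}{ll} S & \text{if } v\le1,\\ Z & \text{if } 1<v\le1+q^{4-n},\\ \{\mathrm{id}\} & \text{if } v>1+q^{4-n}.\end{array}\right.$$
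Every complex representation of $S$ of dimension less than $q^{n-4}$ is trivial on $Z$. In particular $Z=[S,S]$.
\end{lemma}
\begin{proof}
As $S$ is a $p$-group fixing $P_\infty$, we have $S^v=S$ for $v\le1$. The only jump of $K(z)/K(t)$ is $1$, so $S^v\subset Z$ for $v>1$. By Lemma \ref{lem:genus}, the only jump of $\X_U/K(z)$, upper or lower, is $q^{n-2}+1$. Thus the lower jumps of $S$ are $1$ and $q^{n-2}+1$, and the second upper jump is $1+q^{n-2}/\#T=1+q^{4-n}$. The remaining claims follow from Theorem \ref{thm:HA}.
\end{proof}

\begin{lemma}\label{lem:poles}
Let $y\in\X_U$ have pole divisor $mP_\infty$ with $m>0$. If $m\le q^{n-2}$, then $y\in K[z]$. Moreover, if $p\nmid m$, then $m$ does not divide $q^{n-2}+q+2$.
\end{lemma}
\begin{proof}
Let $\mathrm{id}\ne\sigma\in Z$. The function $\sigma(y)-y$ has no poles outside $P_\infty$. Its valuation at $P_\infty$ is at least $q^{n-2}+1-m$, with equality if $p\nmid m$. For $m\le q^{n-2}$ it therefore vanishes, so $y\in K[z]$ and $q^3\mid m$.

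Hence every pole number prime to $p$ exceeds $q^{n-2}$. If such an $m$ divided $q^{n-2}+q+2$, it would be equal to this number. Then $\sigma(y)-y$ would have pole order $q+1$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:iso}
We have $\X_U\cong\X_{U'}$ if and only if $U=\lambda U'$ for some $\lambda\in\F_\ell^*$. The number of isomorphism classes is at least
\begin{equation}\label{eq:count}
\frac{(q^{n-1}-1)(q^{n-2}-1)}{(q^2-1)(q^3-1)}\ge q^{2n-8} \ .
\end{equation}
The group $\aut(\X_U)$ fixes $P_\infty$ and has order $q^{2n-3}(q+1)(q^e-1)$, where $e=3$ if $U$ is a multiple of $\F_{q^3}$ and $e=1$ otherwise.
\end{theorem}
\begin{proof}
For $\lambda\in\F_\ell^*$ we have $W_{\lambda U'}=\{f(\lambda z)\mid f\in W_{U'}\}$, so the condition is sufficient.

Conversely, identify $\X_{U'}$ with $\X_U$ by an isomorphism, and mark the objects belonging to $U'$ by a prime. The divisors of $dz$ and $dz'$ are $(2g-2)P_\infty$ and $(2g-2)P'_\infty$. On a maximal function field, $(\ell+1)P\sim(\ell+1)P'$ for all rational places $P,P'$ (see \cite[Corollary 1.2]{FGT}). So the order of the class of $P'_\infty-P_\infty$ is prime to $p$ and divides
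$$q(\ell+1)-(2g-2)=q^{n-2}+q+2 \ .$$
Lemma \ref{lem:poles} shows first that $P'_\infty=P_\infty$, and then that $z'=\mu z+b$ with $\mu\in K^*$ and $b\in K$.

The classes of the polynomials $f(\mu z+b)$, $f\in W'$, thus make up $W$. By Equations \eqref{eq:L} and \eqref{eq:T}, this means that $b\in T'$ and $W=\{f(\mu z)\mid f\in W'\}$. The coefficients of $z^{q+1}$ show that $\mu^{q+1}\in\F_\ell$. Hence $\mu^{\ell-1}$ is a $(q+1)$th root of unity, and equals $\gamma^{q-1}=\gamma^{\ell-1}$ for some $\gamma\in\F_{q^2}^*$. So $\mu=\gamma\lambda$ with $\lambda\in\F_\ell^*$, and $W_U=W_{\lambda U'}$. Now $W_U$ determines $T$ by Equation \eqref{eq:T}, and $U$ consists of the $\alpha\in\F_\ell$ with $\Tr_{K/\F_{q^2}}(\alpha T)=0$. Therefore $U=\lambda U'$.

For $U'=U$, the admissible $\lambda$ form the group $\F_{q^e}^*$, which gives the order of $\aut(\X_U)$. Dividing the number of three-dimensional subspaces of $\F_\ell$ by $(\ell-1)/(q-1)$ gives \eqref{eq:count}.
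\end{proof}

\begin{remark}\label{rem:MW}
If $3\mid n$ and $U=\F_{q^3}$, then $N(\X_U)-1-\#\aut(\X_U)=\ell^{2-3/n}$. For $p\ge5$, this one class is therefore among those treated in \cite[Theorem C(ii)]{MW2}. All other members of the family have far fewer automorphisms than are required there.
\end{remark}

\section{Maximal extensions of $\X_U$}

In this section $F=\X_U$. We will use that
$$N(F)=(\ell+1)^2+\ell(2g-2) \quad\text{and}\quad q\ell/2\le2g-2<q\ell \ .$$
The Galois closure of a maximal extension of $F$ has no obvious reason to be maximal. We show that it is nearly maximal, and then rule out nearly maximal extensions to which the group $A$ lifts.

\begin{definition}
Let $E/F$ be a separable extension of degree $d$. Let $R(E)$ be the degree of its discriminant divisor, and let $N^*(E)$ be the number of places of $E$ that are unramified and of relative degree one over a rational place of $F$. We define
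$$\eps(E)=\max\left\{\frac{R(E)}{d(2g-2)}\ ,\ 1-\frac{N^*(E)}{dN(F)}\right\} \ .$$
\end{definition}

If $\eps(E)<1$, then $E$ has full constant field $K$, and $2g(E)-2=d(2g-2)+R(E)$.

\begin{lemma}\label{lem:eps}
Let $E$ and $E'$ be finite extensions of $F$ inside a separable closure.
\begin{enumerate}
\item[(i)] $\eps(E)\le\eps(EE')\le\eps(E)+\eps(E')$.
\item[(ii)] If $E$ is maximal over $K$, then $\eps(E)\le3/q$.
\item[(iii)] If $\eps(E)\le1/10$, then $[E:F]\le8q^{n-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For the first entry of $\eps$, use transitivity of the different and the fact that the different of $EE'/E'$ is at most the conorm of the different of $E/F$.

For the second entry, let $X_E$ be the set of $F$-embeddings of $E$ into the separable closure. The entry is the average, over the rational places of $F$, of the proportion of $X_E$ that is not fixed by a decomposition group. The restriction maps from $X_{EE'}$ to $X_E$ and $X_{E'}$ have fibres of constant size, and an embedding of $EE'$ is fixed if and only if both of its restrictions are. Both inequalities follow.

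(ii) Let $d=[E:F]$ and $R=R(E)$. We have
$$N(E)=(\ell+1)^2+\ell d(2g-2)+\ell R\le dN(F) \ ,$$
and hence
\begin{equation}\label{eq:R}
R/d\le(\ell+1)^2/\ell \ .
\end{equation}
Also $N^*(E)\ge N(E)-R\ge\ell d(2g-2)$. So both entries of $\eps(E)$ are at most $(\ell+1)^2/(\ell(2g-2))\le3/q$.

(iii) We may assume $d\ge2$. Put $g'=g(E)$. From $2g'-2\le\frac{11}{10}d(2g-2)$ and $N(E)\ge\frac9{10}dN(F)$ we get
$$N(E)-\ell^2-1\ge\tfrac95(\ell+1)^2-\ell^2-1+\tfrac9{11}\ell(2g'-2)\ge\tfrac{18}{11}\ell g' \ .$$
Inequality \eqref{eq:ihara} now gives $\frac{82}{121}g'\ell^2\le\ell^4+1$. Thus $g'\le2\ell^2$ and $d\le(2g'-2)/(2g-2)\le8\ell/q$.
\end{proof}

\medskip
From here until Theorem \ref{thm:main} we assume that
\begin{equation}\label{eq:large}
q>cn\log q \ ,
\end{equation}
where $c$ is a sufficiently large absolute constant. In particular, $q$ itself is large.

\begin{lemma}\label{lem:closure}
Suppose that $F$ has a proper finite separable extension $E$ that is maximal over $K$. Then there is a finite Galois extension $M$ of $F^A$ containing $F$, such that $\eps(M)\le1/200$ and $\gal(M/F)$ is a minimal nontrivial normal subgroup of $\gal(M/F^A)$.
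\end{lemma}
\begin{proof}
Let $r$ be the least integer with $2^r>8q^{n-1}$. By \eqref{eq:large} we have $3r/q\le1/200$. Each conjugate of $E$ over $F^A$ contains $F$ and is maximal over $K$. Starting from $F$, adjoin such conjugates one at a time, always choosing one that enlarges the field. After $j$ steps the degree over $F$ is at least $2^j$, and $\eps\le3j/q$ by Lemma \ref{lem:eps}. By part (iii) of that lemma, the process stops after fewer than $r$ steps.

So the Galois closure of $E/F^A$ has $\eps\le1/200$. Among its subfields that are Galois over $F^A$ and properly contain $F$, let $M$ be a minimal one.
\end{proof}

\medskip
We fix a field $M$ as in Lemma \ref{lem:closure} and aim at a contradiction. Write
$$G=\gal(M/F)\ \subset\ B=\gal(M/K(z))\ \subset\ \Gamma_1=\gal(M/K(t))\ \subset\ \Gamma=\gal(M/F^A) \ .$$
Then $B/G=Z$, $\Gamma_1/G=S$, $\Gamma/\Gamma_1\cong C$ and $\#G\le8q^{n-1}$.

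\begin{lemma}\label{lem:jumps}
The extension $M/F$ is unramified outside $P_\infty$. All upper ramification jumps of $M/K(t)$ are at most $1+2q^{4-n}$.
\end{lemma}
\begin{proof}
Over the algebraic closure of $K$, the ramified places of $F$ form an $S$-stable set, and each contributes at least $\#G/2$ to $R(M)$. A ramified place other than $P_\infty$ would therefore give $R(M)/\#G\ge q^{2n-3}/2>g-1$. This contradicts $\eps(M)\le1/200$.

Let $I^v$ be the upper ramification groups of $M/K(t)$ at a place above $P_\infty$. Subtracting Equation \eqref{eq:hurwitz} for $F$ from the same equation for $M$, we obtain
$$\int_{-1}^\infty\left(\frac1{\#S^v}-\frac1{\#I^v}\right)dv=\frac{R(M)}{\#G\,\#S}<\frac{q^{4-n}}{200} \ .$$
The integrand is nonnegative, and it is at least $1/2$ where $S^v$ is trivial and $I^v$ is not. Now apply Lemma \ref{lem:ram}.
\end{proof}

\medskip
By the classification of finite simple groups, there is an absolute constant $c_1$ with the following property. Every nonabelian finite simple group $\Sigma$ satisfies $\#\mathrm{Out}(\Sigma)\le c_1\log\#\Sigma$ and has a proper subgroup of index at most $c_1(\#\Sigma)^{3/7}$. The first bound can be read off from the tables in \cite{Atlas}. For the second one takes point stabilizers in alternating groups and maximal parabolic subgroups in groups of Lie type, compare \cite{Ked}.

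\begin{proposition}\label{prop:pgroup}
The group $G$ is an elementary abelian $p$-group.
\end{proposition}
\begin{proof}
As a minimal normal subgroup, $G$ is isomorphic to $\Sigma^j$ for a simple group $\Sigma$.

Suppose first that $\Sigma$ is cyclic of prime order different from $p$. Then $S$ acts linearly on $G$ by conjugation. As the orders are coprime, this action lifts to a complex representation of dimension $j$ with the same kernel. We have $j\le\log_2(8q^{n-1})<q$, so $Z$ acts trivially by Lemma \ref{lem:ram}. Hence $B\cong G\times Z$. This yields a nontrivial tame extension of $K(z)$ with full constant field $K$ in which only the pole of $z$ ramifies, contrary to the Riemann--Hurwitz formula.

Suppose next that $\Sigma$ is nonabelian. We claim that $\rho(\Gamma_1)$ is a $p$-group for every complex representation $\rho:\Gamma\to\mathrm{GL}(V)$ with
\begin{equation}\label{eq:dim}
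\dim V<\tfrac12\max\{q^{n-4},\,q^2-1\} \ .
\end{equation}
Decompose $V=\bigoplus V(v)$ with respect to $M/K(t)$. The extension $K(t)/F^A$ is tame with ramification index $q^2-1$, so $v\dim V(v)$ is an integer multiple of $q^2-1$ by Theorem \ref{thm:HA}. Assume that $V(v)\ne0$ for some $v>1$. By Lemma \ref{lem:jumps} we have $v\le2$, so $\dim V(v)\ge(q^2-1)/2$. Further, $(v-1)\dim V(v)$ is a positive integer, so $\dim V(v)\ge q^{n-4}/2$. This contradicts \eqref{eq:dim}.

Thus the Galois extension of $K(t)$ with group $H=\rho(\Gamma_1)$ has upper ramification groups $H^v=\{\mathrm{id}\}$ for $v>1$. If $g'$ is its genus, Equation \eqref{eq:hurwitz} gives
$$2\ge2-2g'=\int_{-1}^1[H:H^v]\,dv \ .$$
Hence $H=H^v$ for $0<v<1$, which proves the claim.

Now view $\Sigma$ as one of the $j$ factors of $G$, and choose a proper subgroup $\Sigma_0<\Sigma$ of index at most $c_1(\#\Sigma)^{3/7}$. The factor $\Sigma$ acts nontrivially on the cosets of $\Sigma_0C_\Gamma(\Sigma)$ in $\Gamma$, where $C_\Gamma(\Sigma)$ denotes the centralizer. The number of these cosets is at most
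$$j\cdot\#\mathrm{Out}(\Sigma)\cdot[\Sigma:\Sigma_0]\le c_1^2\,(\#G)^{3/7}\log\#G\le c_2\,q^{3(n-1)/7}\,n\log q \ ,$$
with $c_2$ absolute. The exponent $3(n-1)/7$ is less than $2$ for $n=5$, less than $3$ for $n=7$, and less than $n-5$ for $n\ge9$. By \eqref{eq:large}, the permutation representation on the cosets therefore satisfies \eqref{eq:dim}. The image of $\Gamma_1$ contains a copy of $\Sigma$, contradicting the claim.
\end{proof}

\begin{lemma}\label{lem:B}
The group $G$ is central in $\Gamma_1$, and $B$ is elementary abelian.
\end{lemma}
\begin{proof}
Since $\Gamma_1$ is a $p$-group, its centre meets $G$ nontrivially. The intersection is normal in $\Gamma$, so it equals $G$. Hence $\Gamma_1$ has nilpotency class at most $3$, and $[\Gamma_1,\Gamma_1]$ is abelian. By Lemma \ref{lem:ram} we have $B=[\Gamma_1,\Gamma_1]G$, so $B$ is abelian as well.

Let $\delta\in\Gamma$ restrict to an element of order $q+1$ in $C$. By conjugation, $\delta$ acts trivially on $B/G=Z$, and it acts on $\Gamma_1/B=T$ as a scalar $\zeta\ne1$. Since $\Gamma$ acts on $G$ through an abelian quotient, the fixed points of $\delta$ in $G$ form a normal subgroup of $\Gamma$. This subgroup is trivial or equal to $G$.

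In the first case, let $\beta\in B$. We have $\delta\beta\delta^{-1}\in\beta G$, so $\beta^p\in G$ is fixed by $\delta$ and hence trivial.

In the second case, consider the biadditive commutator pairing $Z\times T\to G$. It satisfies $[\beta,\zeta b]=[\beta,b]$, and it is therefore trivial, because $(\zeta-1)T=T$. So $B$ is central in $\Gamma_1$. For $\sigma,\sigma'\in\Gamma_1$ we then get $[\sigma,\sigma']^p=[\sigma^p,\sigma']=\mathrm{id}$, since $\sigma^p\in B$. Thus $B=[\Gamma_1,\Gamma_1]G$ has exponent $p$.
\end{proof}

\begin{lemma}\label{lem:phi}
There is a reduced polynomial $\varphi=\sum_m\varphi_mz^m\in K[z]$, whose class is not in $W$, such that
\begin{enumerate}
\item[(i)] $\deg\varphi<2q^{n-2}$,
\item[(ii)] the class of $\varphi(z+b)-\varphi(z)$ lies in $W$ for every $b\in T$,
\item[(iii)] $\Tr\,\varphi(\alpha)\ne0$ for at most $\#\Omega/100$ elements $\alpha\in\Omega$.
\end{enumerate}
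\end{lemma}
\begin{proof}
By Lemmas \ref{lem:jumps} and \ref{lem:B}, the extension $M/K(z)$ corresponds to a group $\widetilde W\supsetneq W$ of classes of polynomials. Let $\varphi$ represent any element of $\widetilde W\setminus W$.

The elements of $\widetilde W$ of degree at most $q^{n-2}$ form a subgroup that meets $W$ trivially, so its index is at least $8$. If (i) failed, at least half of the elements would have degree greater than $2q^{n-2}$, since degrees are prime to $p$. Equation \eqref{eq:ASgenus} would then give $2g(M)\ge\left(\frac78+\frac12\right)q^{n-2}\#\widetilde W$. However, $2g(M)\le\frac{201}{200}\,2g\,\#G<\frac{201}{200}q^{n-2}\#\widetilde W$.

The group $\widetilde W/W$ is dual to $G$, on which $\Gamma_1$ acts trivially. This gives (ii).

Each $\alpha\in\Omega$ with $\Tr\,\varphi(\alpha)\ne0$ lies below $q^3$ rational places of $F$ that do not split completely in $M$. There are at most $N(F)/200\le q^3\#\Omega/100$ such places, which gives (iii).
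\end{proof}

\medskip
It remains to show that no such polynomial exists. The first step below, in which invariance under many translations bounds the digit sums of the exponents, is in the spirit of Lehr and Matignon \cite{LM}.

\begin{proposition}\label{prop:phi}
If a reduced polynomial $\varphi$ satisfies (i), (ii) and (iii) of Lemma \ref{lem:phi}, then its class lies in $W$.
\end{proposition}
\begin{proof}
Put $k=(n-2)h$, so that $p^k=q^{n-2}$. By (i), the exponents occurring in $\varphi$ have their base $p$ digits in the positions $0,\dots,k$. Call the sum of the digits the weight, and let $w$ be the largest weight of an exponent occurring in $\varphi$. If $m$ is prime to $p$ and has weight $w-1$, Lucas' theorem gives
\begin{equation}\label{eq:lucas}
[\varphi(z+b)-\varphi(z)]_m=\sum_{s\ge0}\left(\sum_{i\ge0}\binom{mp^s+p^i}{p^i}\varphi_{mp^s+p^i}\,b^{p^i}\right)^{1/p^s} \ .
\end{equation}
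The binomial coefficient is nonzero modulo $p$ exactly when $mp^s+p^i$ has weight $w$. We write
$$c(b)=[\varphi(z+b)-\varphi(z)]_{p^k+1} \ .$$

\emph{Step 1: we have $w\le3$, and if $w=3$, then $c(b)\ne0$ for some $b\in T$.}
Let $w\ge3$. Among the exponents of weight $w$ in $\varphi$, choose one whose leading digit is in the highest position, say $k'\le k$. Since $w\ge3$, this exponent can be written as $m+p^i$, where $m$ has weight $w-1$, $p\nmid m$ and $m\ge p^{k'}$. For this $m$, the terms in Equation \eqref{eq:lucas} with $s>0$ or $i>k'$ vanish by the choice of $k'$. What remains is a nonzero polynomial in $b$ of degree at most $q^{n-2}<\#T$, so it is nonzero at some $b\in T$. For this $b$, the element of $W$ given by (ii) involves $z^m$. Hence $m$ has weight $2$, and $c(b)\ne0$ by Lemma \ref{lem:genus}.

\emph{Step 2: we have $\Tr\,\varphi_0=0$ and $\varphi_1=\varphi_{p^k+2}=0$, and the terms of weight $2$ have the form $\theta\sum_{i\in J}e_iz^{q^i+1}$ with $e_i\in\F_\ell$.}
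By Step 1, $\Tr\,\varphi$ is a polynomial function of degree at most $3$ on the $\F_p$-space $K$. On a subspace, such a function either vanishes identically or is nonzero on at least one eighth of the points (the minimum distance bound for Reed--Muller codes). Suppose that it does not vanish identically on $\nu$ of the spaces $V_\gamma$. Then (iii) gives $\nu(q^3/8-1)\le(q+1)q^3/100$, so $\nu<(q+1)/4$. Hence, for more than three quarters of all $\gamma\in\F_{q^2}^*$, we have $\Tr\,\varphi(\gamma\xi)=0$ for all $\xi\in\F_\ell$.

In particular $\Tr\,\varphi_0=0$. For these $\gamma$, reduce the polynomial $\Tr\,\varphi(\gamma\xi)$ modulo $\xi^\ell-\xi$. The coefficient of $\xi^m$, where $0<m<\ell-1$, gives
\begin{equation}\label{eq:char}
\sum_{(m',j)}\varphi_{m'}^{p^j}\,\gamma^{m'p^j}=0 \ .
\end{equation}
Here $0<m'<\ell-1$ is prime to $p$, $0\le j<2nh$, and $m'p^j\equiv m\pmod{\ell-1}$. So $m'$ arises from $m$ by a cyclic shift of its $nh$ digits. We need the following values of $m$ prime to $p$. Each listed pair $(m',j)$ occurs together with $(m',j+nh)$.
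$$
{\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
m & (m',j) & m'p^j \bmod (q^2-1)\\
\hline
1 & (1,0) & 1,\ q\\
2 \quad (p \text{ odd}) & (2,0) & 2,\ 2q\\
p^i+1\quad(0<i\le k) & (m,0),\ (p^{nh-i}+1,\,i) & p^i+1,\ qp^i+q,\ p^i+q,\ qp^i+1\\
p^k+2\quad(p \text{ odd}) & (m,0),\ (2q^2+1,\,k) & q+2,\ 2q+1,\ 3q,\ 3
\end{array}}
$$
In each case the left-hand side of Equation \eqref{eq:char} is a linear combination of at most four characters of the cyclic group $\F_{q^2}^*$. By Vandermonde's determinant, a nontrivial combination of this kind cannot vanish at four consecutive powers of a generator. It is therefore nonzero on at least a quarter of the group. So the total coefficient of each character in Equation \eqref{eq:char} is zero.

In each row the first character differs from all the others, with one exception. If $q+1$ divides $p^i+1$, that is, if $i$ is an odd multiple of $h$, then it coincides with the second character and with no other. Thus $\varphi_m+\varphi_m^\ell=0$ in the exceptional case, and $\varphi_m=0$ in all other cases. For $p=2$ we have $\varphi_{p^k+2}=0$ because $\varphi$ is reduced. This completes Step 2.

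\emph{Step 3: we have $w\le2$.}
Suppose $w=3$. By Equation \eqref{eq:lucas} and (i), we have $c(b)=\sum_{i=0}^kc_ib^{p^i}$, where $c_i$ is a multiple of $\varphi_{p^k+p^i+1}$. Here $c_0=0$ by Step 2, and $c_k=0$ by (i).

Let $k-h<i<k$. No element of $W$ involves $z^{p^i+1}$, so for $m=p^i+1$ the expression \eqref{eq:lucas} vanishes on $T$. Only terms with $s\le k-i$ occur in it. Its $p^{k-i}$th power is thus a polynomial in $b$ of degree at most
$$p^{2k-i}<q^{n-1}\le\#T \ ,$$
and must be zero. The coefficient of $b^{p^{2k-i}}$ is a power of $\varphi_{p^k+p^i+1}$, so $c_i=0$.

We are left with $c(b)=\sum_{i=1}^{k-h}c_ib^{p^i}$. By (ii), $c(b)\in\theta\F_\ell$ for all $b\in T$. Taking $b=\gamma\xi$ with $\gamma\in\F_{q^2}$ and $\xi\in\Lambda$, we obtain
$$\sum_{i=1}^{k-h}\Tr_{K/\F_\ell}\left(c_i\gamma^{p^i}\right)\xi^{p^i}=0 \ .$$
As a polynomial in $\xi$, this is the $p$th power of a polynomial of degree less than $p^{k-h}=\#\Lambda$. So all its coefficients vanish. Since $\F_{q^2}$ spans $K$ over $\F_\ell$, all $c_i$ are zero. This contradicts Step 1.

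\emph{Step 4.}
We may now assume that $\varphi=\theta\sum_{i\in J}e_iz^{q^i+1}$ with $e_i\in\F_\ell$. To a polynomial of this shape we attach the alternating $\F_q$-bilinear form
$$\omega_\varphi(\xi,\eta)=\Tr_{\F_\ell/\F_q}\left(\xi L_\varphi(\eta)/\theta\right)=\Tr_{\F_\ell/\F_q}\sum_{i\in J}e_i\left(\xi\eta^{q^i}-\xi^{q^i}\eta\right)$$
on $\F_\ell$. The numbers $\pm i$ with $i\in J$ are distinct modulo $n$, so $\varphi\mapsto\omega_\varphi$ is injective. By (ii) and Equation \eqref{eq:L}, $L_\varphi$ vanishes on $T$. Hence $\omega_\varphi$ descends to the three-dimensional space $\F_\ell/\Lambda$. This space carries exactly $q^3$ alternating forms. By Equation \eqref{eq:T}, the elements of $W$ account for all of them. Therefore $\varphi\in W$.
\end{proof}

\medskip
Combining Lemmas \ref{lem:closure} and \ref{lem:phi} with Proposition \ref{prop:phi}, we arrive at our main result.

\begin{theorem}\label{thm:main}
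There is an absolute constant $c$ such that the following holds for every odd $n\ge5$ and every prime power $q>cn\log q$. If $E$ is a maximal function field over $\F_{q^{2n}}$ containing $\X_U$, then $E/\X_U$ is purely inseparable. In particular, $\X_U$ is a maximal element, and it is not a subfield of any maximal function field of larger genus.
\end{theorem}
\begin{proof}
The separable closure of $\X_U$ in $E$ is maximal. If it differed from $\X_U$, Lemmas \ref{lem:closure} and \ref{lem:phi} would produce a polynomial that is excluded by Proposition \ref{prop:phi}. Purely inseparable extensions over $K$ do not change the genus.
\end{proof}

\begin{corollary}
Let $q$ and $n$ be as in Theorem \ref{thm:main}. Over $\F_{\ell^2}$ there are at least $\ell^{2-8/n}$ non-isomorphic maximal elements of genus greater than $\ell^{1+1/n}/3$. A list of maximal function fields that has all of them as subfields has at least $\ell^{2-8/n}/(2\log_p\ell)$ members.
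\end{corollary}
\begin{proof}
The first claim follows from Theorems \ref{thm:maximal}, \ref{thm:iso} and \ref{thm:main}. If $\X_U$ lies in a maximal function field $E$, then $\X_U=E^{p^s}$ for some $s\ge0$. Up to isomorphism over $K$, this field depends only on $E$ and on $s$ modulo $2\log_p\ell$.
\end{proof}

\medskip
Since $E$ and $E^{p^s}$ have the same automorphism group, Theorem \ref{thm:iso} also shows that in this range $\X_U$ lies in no member of the families listed in the introduction. Their automorphism groups either fix no place or have order divisible by $\ell+1$.

We have not computed $c$, and we do not know whether $\X_U$ is a maximal element for small $q$. Containment in the Hermitian function field, however, can be excluded for all $q\ge4$. For this we use \cite[Theorem B]{MW2}, on which nothing above depends. It implies that if $\mathcal H_\ell/F$ is separable of degree at most $\ell/3$ and $g(F)\ge2$, then the extension is Galois and every automorphism of $F$ extends to $\mathcal H_\ell$.

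\begin{proposition}
For $q\ge4$ and every odd $n\ge5$, the function field $\X_U$ is not a subfield of $\mathcal H_{\ell}$.
\end{proposition}
\begin{proof}
Suppose that $F=\X_U\subset\mathcal H_\ell=K(x,y)$. Since $\mathcal H_\ell^p\cong\mathcal H_\ell$, we may assume that the extension is separable. Its degree is less than $\ell/3$, because $2g-2>3\ell$. So it is Galois, with group $G$ say, and $S$ lifts. By Inequality \eqref{eq:R} we have $R(\mathcal H_\ell)/\#G<\#S/2$. As in Lemma \ref{lem:jumps}, it follows that only $P_\infty$ ramifies.

We use the description of $\aut(\mathcal H_\ell)$ in \cite{GSX}. A Sylow $p$-subgroup of the preimage of $S$ fixes one place, which we may take to be the pole of $x$, and acts freely on the others. This place lies above $P_\infty$, and it is the only such place because $\#G<\#S$. So $G$ fixes it. An element of order prime to $p$ in its stabilizer fixes a second place, so $G$ is a $p$-group.

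In the notation of \cite{ABB}, let $G_2\subset K$ be the group of translations induced by $G$ on $y$, and let $G_3$ be the subgroup fixing $y$. By \cite[Theorem 4.4]{GSX},
$$(q^3-1)q^{n-2}=\left(\frac{\ell}{\#G_3}-1\right)\frac{\ell}{\#G_2} \ ,$$
so $\#G_2=q^2$ and $\#G_3=\ell/q^3$. The function $\prod_{b\in G_2}(y-b)\in F$ has pole divisor $q^3P_\infty$. By Lemma \ref{lem:poles} it is a linear polynomial in $z$. Every value $y\in K$ is taken at a rational place of $\mathcal H_\ell$. Hence $\Omega$ contains a coset $Y$ of a subgroup of index $q^2$ in $K$.

At most one $V_\gamma$ is contained in $Y$, since any two of them generate $K$. Each of the others has at least half of its elements outside $Y$. So $\#(\Omega\setminus Y)\ge q(q^3/2-1)\#T$, whereas Equation \eqref{eq:omega} gives $\#(\Omega\setminus Y)=(q^3-q)\#T$. This is a contradiction.
\end{proof}

\medskip
The genus of $\X_U$ is also the genus of a Galois subfield of $\mathcal H_\ell$, so the new function fields are not detected by the list of known genera. If $3\nmid n$, the left-hand side of \eqref{eq:count} is the exact number of isomorphism classes. The first cases with $q\ge4$, none of which is contained in the Hermitian function field, include the following.
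$$
{\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|r|r}
\F_{q^{2n}} & (q,n) & \text{genus} & \text{isomorphism classes}\\
\hline
\F_{2^{20}} & (4,5) & 2016 & 17\\
\F_{2^{28}} & (4,7) & 32256 & 4433\\
\F_{2^{30}} & (8,5) & 130816 & 65\\
\F_{5^{10}} & (5,5) & 7750 & 26\\
\F_{5^{14}} & (5,7) & 193750 & 16401\\
\F_{7^{10}} & (7,5) & 58653 & 50
\end{array}}
$$

\end{document}
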